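\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{H\arabic{assumption}}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\lip}[1]{\|#1\|_{\mathrm{Lip}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

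\title{Gradient bounds and the exponential turnpike property\\ for controlled diffusions: a necessary and sufficient\\ condition and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For controlled diffusions whose drift is dissipative at large distances, Conforti proved a time-uniform gradient bound for the value function, its exponential convergence in Lipschitz norm, and an exponential turnpike estimate. We find the exact condition behind these results: at one positive time, the uncontrolled diffusion must contract large distances in the Wasserstein metric. This condition is sufficient even when the controlled part of the drift and the running cost are merely measurable in the state, and the constants are dimension-free. It is necessary for the turnpike estimate and for convergence in Lipschitz norm, even without a rate. For Lipschitz drifts and bounded noise it is already necessary for the gradient bound. We also identify all the exponential rates for which the estimates hold.
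\end{abstract}

\section{Introduction and main results}

The purpose of this article is to decide which drifts give a nondegenerate stochastic control problem on $\R^d$ the global exponential turnpike property, and at which rate. The property says that, over a long horizon, optimal processes stay exponentially close to a stationary regime except near the two ends. See \cite{TZ} for deterministic problems and \cite{SWY} for stochastic linear-quadratic ones. Its counterpart for the Hamilton--Jacobi--Bellman (HJB) equation is convergence to an ergodic solution, a problem studied under various dissipativity conditions in \cite{FIL,DHT,HL}.

Our starting point is the work of Conforti \cite{Con}. He obtained a time-uniform gradient bound, exponential convergence in Lipschitz norm and a Wasserstein turnpike estimate. His main hypothesis is that $\ip{b(x,u)-b(y,u)}{x-y}\le -c|x-y|^2$ for all controls $u$ when $|x-y|$ is large. He also assumed smooth coefficients, and conjectured that the exponential estimates do not need this. We prove three theorems.
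\begin{itemize}
\item Theorem \ref{thm:value} gives the estimates on the value function under a weaker condition, (LC) below, which involves only the uncontrolled diffusion. The drift and the running cost need not be continuous in the state.
\item Theorem \ref{thm:turnpike} gives the turnpike estimates and determines their rates. These are exactly the contraction rates of the ergodic optimal diffusion, whatever the size of the terminal cost.
\item Theorem \ref{thm:nec} shows that (LC) is necessary.
\end{itemize}
The conjecture of \cite{Con} is settled in Remark \ref{rem:conj}. Earlier work is discussed further after the statements.

\paragraph{Notation.} We write $\lip{g}$ for the Lipschitz constant of $g$, and $\mathrm{Lip}_0$ for the Banach space of Lipschitz functions on $\R^d$ vanishing at $0$. The set of probability measures with finite first moment is $\cP_1$, and $W_1$ is the Wasserstein distance on it. We set $\TV(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$. The class $\cS_T$ consists of the continuous functions on $[0,T]\times\R^d$ of at most linear growth that belong to $W^{1,2}_{q,\mathrm{loc}}([0,T)\times\R^d)$ for every $q<\infty$. Their spatial gradients are continuous on $[0,T)\times\R^d$. Equations are understood almost everywhere.

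\subsection{The control problem}

Let $U$ be a closed subset of a Euclidean space with $0\in U$. Let $\sigma>0$ and $\Sigma:\R^d\to\R^{d\times d}$. The state equation is
\begin{equation}\label{eq:state}
\dd X_s=b(X_s,u_s)\,\dd s+\sigma\,\dd B_s+\Sigma(X_s)\,\dd\tilde B_s,\qquad X_t=x,
\end{equation}
where $B,\tilde B$ are independent Brownian motions in $\R^d$. For a Lipschitz terminal cost $g$, the value function is
\[
\varphi^{T,g}_t(x)=\inf\E\Big[\int_t^TF(X_s,u_s)\,\dd s+g(X_T)\Big].
\]
The infimum runs over weak solutions of \eqref{eq:state} with $u$ progressively measurable, $U$-valued, and such that $\E\int_t^T|u_s|^2\dd s<\infty$. Put $b_0=b(\cdot,0)$ and $f_0=F(\cdot,0)$. The next assumption is in force throughout. It contains no form of ergodicity.

\begin{assumption}\label{H1}
The maps $b,F$ are Borel and continuous in $u$, and $b_0$ is locally bounded. There are constants $\Lambda,M,\omega>0$ and a continuous integrable function $m:(0,\infty)\to[0,\infty)$, vanishing for large arguments, such that for all $x\ne y$ and $u,u'\in U$:
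\begin{enumerate}[(i)]
\item $\ip{b_0(x)-b_0(y)}{x-y}\le\Lambda|x-y|^2+m(|x-y|)|x-y|$ and $\|\Sigma(x)-\Sigma(y)\|^2_{\rm HS}\le\Lambda|x-y|^2$;
\item $|b(x,u)-b(x,u')|\le M|u-u'|$;
\item $|f_0(x)-f_0(y)|\le M(1+|x-y|)$;
\item $F(x,u)\ge f_0(x)+\omega|u|^2-M$.
\end{enumerate}
\end{assumption}

Let $\cL$ and $P_t$ be the generator and the semigroup of \eqref{eq:state} with $u\equiv0$. The HJB equation is
\begin{equation}\label{eq:HJB}
\partial_t\varphi+\cL\varphi+f_0+h(\cdot,\nabla\varphi)=0,\qquad\varphi_T=g,
\end{equation}
where
\[
h(x,p)=\min_{u\in U}\{F(x,u)-f_0(x)+(b(x,u)-b_0(x))\cdot p\}.
\]
Fix a Borel minimizer $w(x,p)$ and set $a(x,p)=b(x,w(x,p))-b_0(x)$. Comparison with $u=0$ gives, with $C=C(M,\omega)$,
\begin{equation}\label{eq:h}
\begin{gathered}
|w(x,p)|\le C(1+|p|),\qquad -C(1+|p|^2)\le h(x,p)\le0,\\
|h(x,p)-h(x,p')|\le C(1+|p|+|p'|)|p-p'|.
\end{gathered}
\end{equation}

Our condition of \emph{large-scale contraction} asks for $\tau>0$, $\theta\in[0,1)$ and $R<\infty$ such that
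\begin{equation}\tag{LC}
W_1(P_\tau(x,\cdot),P_\tau(y,\cdot))\le\theta|x-y|+R\qquad\forall x,y\in\R^d.
\end{equation}
Suppose that $b_0$ is Lipschitz and $\Sigma$ is bounded, and let $\Phi_t$ be the flow of $\dot x=b_0(x)$. By Gronwall's lemma, the uncontrolled process satisfies $\sup_x\sup_{t\le T}\E|X^x_t-\Phi_tx|<\infty$. In this case (LC) is therefore equivalent to
\begin{equation}\label{eq:flow}
\exists\,\tau>0,\ \theta<1,\ R<\infty:\qquad|\Phi_\tau x-\Phi_\tau y|\le\theta|x-y|+R\quad\forall x,y .
\end{equation}

By \emph{the data} we mean $\sigma,\Lambda,\|m\|_{L^1},M,\omega$, together with $\tau,\theta,R$ when (LC) is assumed. The dimension is not among them. The following hypothesis is used only in Theorem \ref{thm:turnpike}.

\begin{assumption}\label{H2}
The map $p\mapsto w(x,p)$ is Lipschitz on bounded sets, uniformly in $x$.
\end{assumption}

\subsection{Long time behavior of the value function}

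A \emph{stationary solution} is a pair $(\alpha,\varphi)$ with $\alpha\in\R$ and $\varphi\in\mathrm{Lip}_0\cap\bigcap_{q<\infty} W^2_{q,\mathrm{loc}}$ such that $\cL\varphi+f_0+h(\cdot,\nabla\varphi)=\alpha$.

\begin{theorem}\label{thm:value}
Assume \ref{H1} and {\rm(LC)}, and let $\lip g,\lip{g'}\le K$. Below, $C_K$ depends only on $K$ and the data.
\begin{enumerate}[(i)]
\item The value function $\varphi^{T,g}$ is the unique solution of \eqref{eq:HJB} in $\cS_T$ with bounded gradient, and $\lip{\varphi^{T,g}_t}\le C_K$ for all $0\le t\le T$.
\item Suppose that $\Sigma=0$ and that $b,F$ are Lipschitz in $x$, locally uniformly in $u$. Then $\lip{\nabla\varphi^{T,g}_t}\le C((T-t)\wedge1)^{-1/2}$, where $C$ depends only on $K$, the data and these Lipschitz constants.
\item There is a unique stationary solution $(\alpha^\infty,\varphi^\infty)$.
\item There is $\lambda>0$, depending only on the data, such that
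\begin{equation}\label{eq:conv}
\lip{\varphi^{T,g}_t-\varphi^{T,g'}_t}\le C_Ke^{-\lambda(T-t)}\lip{g-g'},\qquad0\le t\le T.
\end{equation}
For $g'=\varphi^\infty$ one has $\varphi^{T,g'}_t=\varphi^\infty+\alpha^\infty(T-t)$.
\end{enumerate}
\end{theorem}

\subsection{The turnpike property with its optimal rate}

The optimal process with initial state $\xi$ solves \eqref{eq:state} on $[0,T]$ with the feedback $u_s=w(X_s,\nabla\varphi_s^{T,g}(X_s))$. Let $Q_t$ be the semigroup of the ergodic optimal diffusion, whose drift is $b_0+\gamma^\infty$ with $\gamma^\infty=a(\cdot,\nabla\varphi^\infty)$. Its contraction rates form the set
\[
\cR=\Big\{\lambda>0:\sup_{t\ge0}e^{\lambda t}N(t)<\infty\Big\},\qquad N(t)=\sup_{x\ne y}\frac{W_1(Q_t(x,\cdot),Q_t(y,\cdot))}{|x-y|}.
\]

\begin{theorem}\label{thm:turnpike}
Assume \ref{H1} and {\rm(LC)}. In (ii) and (iii) assume also \ref{H2}.
\begin{enumerate}[(i)]
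\item The set $\cR$ contains a number depending only on the data, and $(Q_t)$ has a unique invariant measure $\mu^\infty$ in $\cP_1$.
\item Let $\lambda\in\cR$ and $K>0$. There is a constant $C$ such that the following holds for all $T$ and all $g,g'$ with $\lip g,\lip{g'}\le K$. First, \eqref{eq:conv} holds with this $\lambda$ and with $C$ in place of $C_K$. Second, let $(X,u)$ and $(X',u')$ be the optimal pairs for $(\xi,g)$ and $(\xi',g')$, where $\xi,\xi'$ are integrable. Put $\Delta=W_1(\Law\,\xi,\Law\,\xi')$. Then
\begin{equation}\label{eq:tp}
W_1(\Law\,X_s,\Law\,X'_s)\le C\big(\Delta e^{-\lambda s}+\lip{g-g'}e^{-\lambda(T-s)}\big)
\end{equation}
for $0\le s\le T$, and for $0<s<T$
\begin{equation}\label{eq:tpu}
\TV(\Law\,X_s,\Law\,X'_s)+W_1(\Law\,u_s,\Law\,u'_s)\le C\Big(\frac{\Delta e^{-\lambda s}}{\sqrt{s\wedge1}}+\lip{g-g'}e^{-\lambda(T-s)}\Big).
\end{equation}
\item Let $\lambda>0$, $\lambda\notin\cR$. Then there is a Lipschitz $g$ with
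\[
\sup_Te^{\lambda T}\lip{\varphi_0^{T,g}-\varphi^\infty}=\infty .
\]
Moreover, for every $C$, \eqref{eq:tp} fails for some $\xi,s,T$ with $g=g'=\varphi^\infty$ and $\xi'\sim\mu^\infty$.
\end{enumerate}
\end{theorem}

The turnpike estimates are the case $g'=\varphi^\infty$, $\xi'\sim\mu^\infty$ of (ii). Then $X'_s$ has law $\mu^\infty$, and the law of $u_s'$ is the image of $\mu^\infty$ under $w(\cdot,\nabla\varphi^\infty)$. If this feedback is Lipschitz, as it is in \cite{Con}, the bound on the controls holds without the factor $(s\wedge1)^{-1/2}$.

\begin{remark}\label{rem:conj}
The introduction of \cite{Con} conjectures that its exponential estimates hold under its Assumption 1.2 alone, or slightly more, without the smoothness in its Assumption 1.1. For a Borel, locally bounded drift, Assumption 1.2 of \cite{Con} implies \ref{H1}, \ref{H2} and (LC). The conjecture therefore holds, with the factor $(s\wedge1)^{-1/2}$ in the estimate for the controls. Without any singular factor that estimate is false in this generality. Both claims are checked in Section \ref{app:con}.
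\end{remark}

\subsection{Necessity of large-scale contraction}

\begin{theorem}\label{thm:nec}
Under \ref{H1}, each of the following statements is equivalent to {\rm(LC)}.
\begin{enumerate}[(a)]
\item For every Lipschitz $g$, $\lip{\varphi_0^{T,g}-\varphi_0^{T,0}}\to0$ as $T\to\infty$.
\item There are a stationary solution, with associated semigroup $Q_t$, a measure $\mu\in\cP_1$ and constants $C,\lambda>0$ such that $W_1(\nu Q_s,\mu)\le Ce^{-\lambda s}W_1(\nu,\mu)$ for all $\nu\in\cP_1$ and $s\ge0$.
\end{enumerate}
If $b_0$ is Lipschitz and $\Sigma$ is bounded, {\rm(LC)} is also equivalent to:
\begin{enumerate}[(a),start=3]
\item For all Lipschitz $f$ and $g$, the value function with running cost $F(x,u)+f(x)$ satisfies $\sup_T\lip{\varphi^{T,g}_0}<\infty$.
\end{enumerate}
\end{theorem}

Statement (b) is the turnpike estimate for the single terminal cost $\varphi^\infty$. The drifts of \cite{Con} are Lipschitz and its noise is additive. In that class each of the three conclusions is thus equivalent to \eqref{eq:flow}, which involves neither the cost, nor the noise, nor the action of the control. We do not know whether (c) implies (LC) under \ref{H1} alone.

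In the examples, $\Sigma=0$. We use that (LC) is unaffected by bounded changes of $b_0$, by Lemma \ref{lem:coup}(ii).

\begin{example}
Let $b=\mathsf Ax+\beta(x)+G(x)u$ and $F=|u|^2+f(x)$, with $U$ convex. Let $\beta,G$ be bounded and Borel, and let $f$ be the sum of a Lipschitz function and a bounded Borel function. Then \ref{H1} and \ref{H2} hold. By \eqref{eq:flow}, (LC) holds exactly when all eigenvalues of $\mathsf A$ have negative real part.
\end{example}

\begin{example}
Let $d=1$ and $b_0(x)=-x\big(2+\sin(2\log(1+x^2))\big)$. This Lipschitz drift increases on arbitrarily long intervals, so the dissipativity condition of \cite{Con} fails at every distance. Yet $0<\Phi_t'(x)=b_0(\Phi_tx)/b_0(x)\le3e^{-t}$ for $x\ne0$, so (LC) holds.
\end{example}

\begin{example}\label{ex:plane}
Let $d=2$ and let $b_0$ be given in polar coordinates by $\dot\varrho=-\varrho$, $\dot\vartheta=\sin2\vartheta$. It is Lipschitz and $\ip{b_0(x)}x=-|x|^2$. The flow is $1$-homogeneous, so \eqref{eq:flow} would force $\lip{\Phi_\tau}<1$. But its derivative across the ray $\vartheta=0$ is $e^\tau$. Hence (a), (b) and (c) all fail.
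\end{example}

\begin{example}
Let $d=1$, $U=\R$, $b=-x+u$ and $F=u^2/2+Lx$. Then $\varphi^\infty=Lx$ and $\cR=(0,1]$ for all $L$ and $\sigma$. The rate given in \cite{Con} tends to $0$ as $L\to\infty$.
\end{example}

\paragraph{Comparison with earlier work.} The closest results are Theorems 1.3 and 1.4 of \cite{Con} and their extension by Cecchin, Conforti, Durmus and Eichinger \cite{CCDE}. The latter paper concerns mean field games. Without interaction, it covers $b=b_0(x)+u$ with $b_0$ locally Lipschitz, multiplicative noise, and locally Lipschitz costs, and it contains Hessian bounds related to Theorem \ref{thm:value}(ii). It thus already answers part of the conjecture. Both papers require two-point dissipativity at large distances, and neither treats necessity or optimal rates. Where they apply, their constants are more explicit than ours. Lipschitz estimates by an analytic form of coupling are in \cite{PP}. Under one-point Lyapunov conditions, exponential convergence in weighted norms is proved for Lipschitz Hamiltonians in \cite{HL}, and in related settings in \cite{AP,ZZ}. By Example \ref{ex:plane}, such conditions cannot give the global estimates studied here.

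\paragraph{The method.} In \cite{Con} the gradient is estimated by running the optimal control for $x$ from a second point $y$. This needs contraction under every control. Here the process started at $y$ uses no control at all. If the optimal control from $x$ spends much energy, the uncontrolled process is cheaper. If it spends little, an entropy inequality forces the two terminal laws to overlap. In both cases the oscillation of the value function decreases.

\paragraph{Organization.} Section \ref{sec:prelim} contains the coupling estimates and Section \ref{sec:proofs} the proofs of the theorems. Routine verifications are in the Appendix.

\section{Preliminaries on reflection coupling}\label{sec:prelim}

For a bounded Borel field $\gamma_s(x)$, consider
\begin{equation}\label{eq:lin}
\dd X_s=(b_0+\gamma_s)(X_s)\,\dd s+\sigma\,\dd B_s+\Sigma(X_s)\,\dd\tilde B_s .
\end{equation}
The drift is locally bounded, $\ip{b_0(x)}x\le C(1+|x|^2)$, and the diffusion matrix is continuous and nondegenerate. We may therefore use the following classical facts.
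\begin{enumerate}[label=(F\arabic*)]
\item Equation \eqref{eq:lin} has a weak solution, unique in law, with transition operators $P^\gamma_{s,t}$. On bounded time intervals, $\E\sup|X|^q\le C(1+|x|^q)$ for $q\ge1$. The process spends zero time in Lebesgue-null subsets of space-time, and $P^\gamma_{s,t}(x,\cdot)$ charges every ball when $s<t$ \cite{SV,Kr}. If $\Sigma=0$, the solution is strong and pathwise unique \cite{Ver}.
\item It\^o's formula holds for functions in $\cS_T$ \cite[Section 2.10]{Kr}. Let $g$ be continuous and $k_s(x)$ Borel, both of at most linear growth. Then $\partial_s\psi+\cL\psi+\gamma\cdot\nabla\psi+k=0$, $\psi_T=g$, has a unique solution in $\cS_T$, namely
\[
\psi_s=P^\gamma_{s,T}g+\int_s^TP^\gamma_{s,r}k_r\,\dd r .
\]
It is the limit of the solutions on an exhausting sequence of cylinders, by the moment bounds and the $L^q$ theory of \cite[Chapter IV]{LSU}.
\end{enumerate}

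Let $\cC(A,L)$ be the set of Borel functions $k$ with $k(y)-k(x)\le A+L|x-y|$ for all $x,y$. For such $k$, the function $k_1(y)=\inf_x\{k(x)+L|x-y|\}$ is $L$-Lipschitz and $0\le k-k_1\le A$. Hence
\begin{equation}\label{eq:dual}
\nu(k)-\mu(k)\le A\,\TV(\mu,\nu)+L\,W_1(\mu,\nu),\qquad\mu,\nu\in\cP_1 .
\end{equation}

Part (i) of the next lemma is a standard consequence of reflection coupling \cite{LR,PW,Eb}. Part (ii) combines the controlled reflection coupling of \cite{Con} with Girsanov's theorem. Its constants do not depend on $\|\gamma\|_\infty$, which is essential later.

\begin{lemma}\label{lem:coup}
Fix $t_0>0$ and let $\delta=t-s\in(0,t_0]$.
\begin{enumerate}[(i)]
\item Let $\|\gamma\|_\infty\le\bar\gamma$. There are $C$ and a nonincreasing function $\eta_0>0$, depending only on the data, $t_0$ and $\bar\gamma$, such that
\begin{gather*}
\TV(P^\gamma_{s,t}(x,\cdot),P^\gamma_{s,t}(y,\cdot))\le1-\eta_0(|x-y|/\sqrt\delta),\\
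\lip{P^\gamma_{s,t}k}\le C(A/\sqrt\delta+L)\qquad\forall k\in\cC(A,L).
\end{gather*}
\item There are $C$ and $\eta:[0,\infty)^2\to(0,1]$, nonincreasing in each variable and depending only on the data and $t_0$, with the following property. For every bounded $\gamma$, with $\cE=\int_s^tP^\gamma_{s,r}|\gamma_r|^2(x)\,\dd r$,
\begin{align}
W_1(P^\gamma_{s,t}(x,\cdot),P_\delta(x,\cdot))&\le C\sqrt{\delta\cE},\label{eq:W}\\
\TV(P^\gamma_{s,t}(x,\cdot),P_\delta(y,\cdot))&\le1-\eta(|x-y|/\sqrt\delta,\cE).\label{eq:overlap}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s=0$.

\emph{Reduction to smooth drifts.} Mollification preserves \ref{H1}(i) and the bound on $\gamma$. Let $\beta=b_0+\gamma$ and let $\beta^n$ be the mollified drifts. Up to the exit time from a ball, the relative entropy of the original path law with respect to the mollified one is at most $(2\sigma^2)^{-1}\E\int|\beta_r-\beta_r^n|^2(X_r)\dd r$, with the integral stopped at that time. This tends to $0$ by (F1) and dominated convergence. Since $X$ does not explode, the path laws converge in total variation, and the energies $\cE$ converge too. The function $\eta$ below is continuous, and $W_1$ is lower semicontinuous. So it suffices to prove (i) and \eqref{eq:overlap} for smooth $b_0$ and $\gamma$.

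\emph{The coupling.} Let $X$ solve \eqref{eq:lin} from $x$. Let $Y_0=y$ and
\[
\dd Y_r=(b_0(Y_r)+\gamma_r(X_r))\,\dd r+\sigma(I-2e_re_r^\top\mathbf 1_{r<T_c})\,\dd B_r+\Sigma(Y_r)\,\dd\tilde B_r .
\]
Here $\rho=|X-Y|$, $e=(X-Y)/\rho$, $T_c$ is the meeting time, and $Y=X$ after $T_c$. The coefficients are locally Lipschitz off the diagonal, so the pair is well defined. Before $T_c$, It\^o's formula and \ref{H1}(i) give
\[
\dd\rho\le(2\Lambda\rho+m(\rho))\,\dd r+\dd\mathcal M,\qquad\dd\langle\mathcal M\rangle\ge4\sigma^2\dd r,
\]
for a continuous local martingale $\mathcal M$. Define $\chi$ by $\chi(0)=0$ and $\chi'(v)=\exp(-\frac1{2\sigma^2}\int_0^vm)$. Then $\chi$ is concave, $2\sigma^2\chi''+m\chi'=0$, and $c_0\le\chi'\le1$ with $c_0=\exp(-\|m\|_{L^1}/2\sigma^2)$. Since $v\chi'(v)\le\chi(v)$,
\[
0\le e^{-2\Lambda r}\chi(\rho_r)\le|x-y|+\mathcal N_r,\qquad\mathcal N_r=\int_0^{r\wedge T_c}e^{-2\Lambda v}\chi'(\rho_v)\,\dd\mathcal M_v .
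\]
The right side is a nonnegative local martingale, so $\E\rho_\delta\le c_0^{-1}e^{2\Lambda t_0}|x-y|$. On $\{T_c>\delta\}$, the process $\mathcal N$ stays above $-|x-y|$ on $[0,\delta]$ and $\langle\mathcal N\rangle_\delta\ge c_1^2\delta$, where $c_1=2\sigma c_0e^{-2\Lambda t_0}$. A time change and the reflection principle give
\[
\PP(X_\delta\ne Y_\delta)\le1-\eta_0(|x-y|/\sqrt\delta)\le\frac{|x-y|}{c_1\sqrt\delta},\qquad\eta_0(\ell)=\PP(|Z|>\ell/c_1),
\]
with $Z$ a standard Gaussian variable. By \eqref{eq:dual}, this proves (i) for $\gamma=0$. For general $\gamma$, repeat the argument with $b_0+\gamma_r$ in place of $b_0$ and no further drift. That field satisfies \ref{H1}(i) with $\Lambda+2\bar\gamma$ and $m(v)+2\bar\gamma(1-v)^+$.

\emph{Proof of \eqref{eq:overlap}.} Return to the coupling above, whose $\eta_0=\eta_0(|x-y|/\sqrt\delta)$ does not depend on $\gamma$. By Girsanov's theorem, the law of $Y_\delta$ has relative entropy at most $\cE/2\sigma^2$ with respect to $P_\delta(y,\cdot)$. So for every Borel set $E$,
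\[
\PP(Y_\delta\in E)\log\frac1{P_\delta(y,E)}\le\frac{\cE}{2\sigma^2}+\log2 .
\]
Put $\eta=\min\{\eta_0/2,\ \exp(-\frac2{\eta_0}(\frac{\cE}{2\sigma^2}+\log2))\}$. If $P_\delta(y,E)\ge\eta$, then $\PP(X_\delta\in E)-P_\delta(y,E)\le1-\eta$. Otherwise $\PP(Y_\delta\in E)\le\eta_0/2$, and so $\PP(X_\delta\in E)\le1-\eta_0/2\le1-\eta$.

\emph{Proof of \eqref{eq:W}.} Let $k$ be Lipschitz and let $\gamma,\gamma'$ be bounded. By (i), $P^{\gamma'}_{\cdot,t}k$ has bounded gradient, so (F2) yields
\begin{equation}\label{eq:duh}
P^\gamma_{s,t}k-P^{\gamma'}_{s,t}k=\int_s^tP^\gamma_{s,r}\big[(\gamma_r-\gamma'_r)\cdot\nabla P^{\gamma'}_{r,t}k\big]\dd r .
\end{equation}
Take $\gamma'=0$, and use (i) with $\bar\gamma=0$ and the Cauchy--Schwarz inequality.
\end{proof}

The next auxiliary lemma is linear. Its proof follows the proof of Harris' theorem in \cite{HM}, with the distance playing the role of the Lyapunov function. Condition (LC) itself is a large-distance form of positive coarse Ricci curvature \cite{Ol}.

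\begin{lemma}\label{lem:harris}
Assume {\rm(LC)} and let $\|\gamma\|_\infty\le\bar\gamma$. There are $C,\lambda>0$, depending only on the data and $\bar\gamma$, such that $\lip{P^\gamma_{s,t}k}\le Ce^{-\lambda(t-s)}\lip k$ for all $s\le t$.
\end{lemma}

\begin{proof}
Let $\Pi=P^\gamma_{v,v+\tau}$ for some $v$, and let $r=|x-y|$. By (LC) and \eqref{eq:W}, $W_1(\Pi(x,\cdot),\Pi(y,\cdot))\le\theta r+R'$ with $R'=R+2C\tau\bar\gamma+1$. Put $r_0=2R'/(1-\theta)$, $\eta_1=\eta_0(r_0/\sqrt\tau)$ and $A=2R'/\eta_1$. For $k\in\cC(A,1)$, \eqref{eq:dual} gives
\[
\Pi k(y)-\Pi k(x)\le\begin{cases}A(1-\eta_1/2)+\theta r,&r\le r_0,\\ A+r-(1-\theta)r/2,&r\ge r_0.\end{cases}
\]
In the second case $r\ge(A+r)r_0/(A+r_0)$. Hence $\Pi$ maps $\cC(A,1)$ into $\vartheta\,\cC(A,1)$ for some $\vartheta<1$ independent of $v$. If $t-s\ge\tau$, write $t-s=n\tau+\delta$ with $\delta\in[\tau,2\tau)$. Iterate $n$ times, and then apply Lemma \ref{lem:coup}(i) on $[s,s+\delta]$. If $t-s<\tau$, Lemma \ref{lem:coup}(i) suffices.
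\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Verification}

The following standard statement is proved in Section \ref{app:ver}.

\begin{prop}\label{prop:ver}
Let $g$ be Lipschitz. If $\varphi\in\cS_T$ solves \eqref{eq:HJB} and has bounded gradient, then $\varphi=\varphi^{T,g}$ and the feedback $w(\cdot,\nabla\varphi)$ is optimal. If $U$ is compact, such a solution exists.
\end{prop}

\subsection{The gradient estimate}

In the next two lemmas $U$ is compact and $\varphi=\varphi^{T,g}$. No constant depends on $U$, and (LC) is not assumed. Given $t_0$, take $\eta$ from Lemma \ref{lem:coup}(ii) and define
\[
\Gamma(A,\ell)=\inf_{\cE\ge0}\{A\,\eta(\ell,\cE)+c\,\cE\},\qquad c=\frac{\omega}{2M^2}.
\]
This function is nondecreasing in $A$, nonincreasing in $\ell$, and at most $A$. Also $\Gamma(A,\ell)\ge\min\{A\eta(\ell,\cE_0),c\,\cE_0\}$ for every $\cE_0$. Therefore
\begin{equation}\label{eq:Gamma}
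\Gamma(A,\ell)>0\ \text{ for }A>0,\qquad\lim_{A\to\infty}\Gamma(A,\ell)=\infty .
\end{equation}

\begin{lemma}\label{lem:key}
Let $0<\delta\le t_0$, $t+\delta\le T$ and $\varphi_{t+\delta}\in\cC(A,L)$. Then, with $r=|x-y|$,
\begin{equation}\label{eq:key}
\varphi_t(y)-\varphi_t(x)\le A-\Gamma(A,r/\sqrt\delta)+L\,W_1(P_\delta(x,\cdot),P_\delta(y,\cdot))+C\delta(1+L^2+r).
\end{equation}
The $W_1$ term is at most $CLr$. The constant $C\ge1$ depends only on the data and $t_0$.
\end{lemma}

\begin{proof}
Let $\gamma=a(\cdot,\nabla\varphi)$, $\mu_s=P^\gamma_{t,t+s}(x,\cdot)$, $\nu_s=P_s(y,\cdot)$ and $\cE=\int_0^\delta\mu_s(|\gamma_{t+s}|^2)\dd s$. Since $h\le0$, (F2) gives
\[
\varphi_t(y)\le\nu_\delta(\varphi_{t+\delta})+\int_0^\delta\nu_s(f_0)\,\dd s .
\]
By \ref{H1}(ii) and (iv), $h(\cdot,\nabla\varphi)\ge\gamma\cdot\nabla\varphi+2c|\gamma|^2-M$. So (F2) also gives
\[
\varphi_t(x)\ge\mu_\delta(\varphi_{t+\delta})+\int_0^\delta\mu_s(f_0)\,\dd s+2c\,\cE-M\delta .
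\]
By Lemma \ref{lem:coup}, for $s\le\delta$,
\[
W_1(\mu_s,\nu_s)\le W_1(P_s(x,\cdot),P_s(y,\cdot))+C\sqrt{\delta\cE}\le Cr+C\sqrt{\delta\cE}.
\]
Subtract the two bounds on $\varphi_t$, and use \eqref{eq:dual}, \eqref{eq:overlap} and $f_0\in\cC(M,M)$. We get
\begin{align*}
\varphi_t(y)-\varphi_t(x)\le{}&A-A\eta(r/\sqrt\delta,\cE)-2c\,\cE+L\,W_1(P_\delta(x,\cdot),P_\delta(y,\cdot))\\
&+C(1+L)\sqrt{\delta\cE}+C\delta(1+r).
\end{align*}
Finally, $C(1+L)\sqrt{\delta\cE}\le c\,\cE+C'\delta(1+L^2)$.
\end{proof}

We use \eqref{eq:key} first at small scales. As in the classical theory of equations with quadratic growth \cite{LSU}, a modulus of continuity then leads to a gradient bound.

\begin{lemma}\label{lem:boot}
Suppose $\lip g\le L$ and $\varphi_t\in\cC(A,L)$ for all $t\le T$. Then $\sup_t\lip{\varphi_t}$ is bounded in terms of $A$, $L$ and the data only.
\end{lemma}

\begin{proof}
Take $t_0=1$. Fix $\varepsilon>0$ and put $\zeta=\Gamma(\varepsilon,1)/2\in(0,\varepsilon/2]$. Suppose $A\ge\varepsilon$. Choose $\delta\le1$ with $CL\sqrt\delta+C\delta(2+L^2)\le\zeta$, and let $|x-y|\le\sqrt\delta$.

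If $t\le T-\delta$, \eqref{eq:key} gives $\varphi_t(y)-\varphi_t(x)\le A-\zeta$. If $t>T-\delta$, apply \eqref{eq:key} on $[t,T]$ with $g\in\cC(0,L)$. This gives $\varphi_t(y)-\varphi_t(x)\le\zeta\le A-\zeta$. Cutting an arbitrary segment into pieces of length at most $\sqrt\delta$, we find
\[
\varphi_t\in\cC\big(A-\zeta,\max\{L,A/\sqrt\delta\}\big)\qquad\text{for all }t .
\]
The gain $\zeta$ does not depend on $A$ or $L$. After finitely many repetitions, $\varphi_t\in\cC(\varepsilon,L_\varepsilon)$ for all $t$, where $L_\varepsilon\ge L$ depends only on $\varepsilon,A,L$ and the data.

Let $\Theta=\sup_t\lip{\varphi_t}$. It is finite, and we may assume $\Theta\ge1$. Represent $\varphi_t$ by (F2) with $\gamma=0$ on $[t,(t+\delta)\wedge T]$. Lemma \ref{lem:coup}(i) and \eqref{eq:h} give, for every $\delta\le1$,
\[
\Theta\le C_*\big(\varepsilon/\sqrt\delta+L_\varepsilon+\sqrt\delta\,\Theta^2\big),
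\]
with $C_*\ge1$ depending only on the data. When $t+\delta>T$ we have used $\lip g\le L_\varepsilon$. Take $\varepsilon=1/(16C_*^2)$ and $\sqrt\delta=1/(4C_*\Theta)$. Then $\Theta\le\Theta/2+C_*L_\varepsilon$.
\end{proof}

\begin{prop}\label{prop:grad}
Let $U$ be closed and $\lip g\le K$. Then $\varphi^{T,g}$ solves \eqref{eq:HJB} in $\cS_T$, and its gradient is bounded in terms of $K$, $T$ and the data. Under {\rm(LC)} the bound does not depend on $T$.
\end{prop}

\begin{proof}
First let $U$ be compact. Apply \eqref{eq:key} with $t_0=T$, $t+\delta=T$ and $A=0$. Lemma \ref{lem:boot} then gives the bound depending on $T$.

Now assume (LC) and take $t_0=\tau$. Choose $L\ge K$ with $(1-\theta)L\ge C\tau+1$, and put $D=LR+C\tau(1+L^2)$. By \eqref{eq:Gamma} there is $A$ with $\Gamma(A,D/\sqrt\tau)\ge D$. If $\varphi_{t+\tau}\in\cC(A,L)$, then \eqref{eq:key} gives
\[
\varphi_t(y)-\varphi_t(x)\le A+Lr+\big[D-r-\Gamma(A,r/\sqrt\tau)\big].
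\]
The bracket is nonpositive both for $r\ge D$ and for $r\le D$. By induction, $\varphi_{T-n\tau}\in\cC(A,L)$ for all $n\le T/\tau$. One more use of \eqref{eq:key} places every $\varphi_t$ in a class $\cC(A',L')$ independent of $t$ and $T$. Lemma \ref{lem:boot} concludes.

For general $U$, solve the problem with control set $U_n=U\cap\{|u|\le n\}$. The gradient bound does not depend on $n$. By \eqref{eq:h}, for large $n$ the Hamiltonians of $U_n$ and $U$ agree for all $p$ within this bound. The solution therefore solves \eqref{eq:HJB}, and Proposition \ref{prop:ver} identifies it with $\varphi^{T,g}$.
\end{proof}

Write $S_Tg=\varphi_0^{T,g}$. By uniqueness, $\varphi^{T,g}_t=S_{T-t}g$, the family $(S_T)$ is a semigroup, and it commutes with the addition of constants.

\subsection{The Hessian estimate}

By \eqref{eq:h}, for bounded Borel fields $p,p'$ we can write
\begin{equation}\label{eq:linearize}
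h(\cdot,p)-h(\cdot,p')=\gamma\cdot(p-p'),\qquad|\gamma|\le C(1+|p|+|p'|),
\end{equation}
with $\gamma$ Borel and parallel to $p-p'$.

\begin{proof}[Proof of Theorem \ref{thm:value}(i) and (ii)]
Item (i) follows from Propositions \ref{prop:ver} and \ref{prop:grad}. Under the hypotheses of (ii), the maps $b_0$, $f_0$ and $h(\cdot,p)$ are Lipschitz, uniformly for $|p|\le C_K$. Let $\psi=\varphi^{T,g}(\cdot+z)-\varphi^{T,g}$. By \eqref{eq:linearize}, it solves $\partial_t\psi+\cL\psi+\gamma\cdot\nabla\psi+k=0$ with $|\gamma|\le C$ and $|k|+|\psi|\le C|z|$. Apply (F2) and Lemma \ref{lem:coup}(i) on $[t,t+\delta]$ with $\delta=(T-t)\wedge1$. This gives $\|\nabla\psi_t\|_\infty\le C|z|/\sqrt\delta$, which is the claim.
\end{proof}

\subsection{Stability in the terminal cost and the ergodic problem}

\begin{proof}[Proof of Theorem \ref{thm:value}(iii) and (iv)]
By \eqref{eq:linearize} and (F2),
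\begin{equation}\label{eq:diff}
\varphi_t^{T,g}-\varphi_t^{T,g'}=P^\gamma_{t,T}(g-g'),
\end{equation}
where $\gamma$ is bounded in terms of $K$ and the data. Lemma \ref{lem:harris} gives \eqref{eq:conv}, for now with a rate $\lambda_K$ depending on $K$.

Apply this with $g=S_t0$ and $g'=0$, using (i). We find that $S_T0-S_T0(0)$ is Cauchy in $\mathrm{Lip}_0$ as $T\to\infty$. Its limit $\varphi^\infty$ has a Lipschitz constant at most $K_0$, where $K_0$ depends only on the data. By \eqref{eq:conv}, $S_t$ is continuous for $\lip\cdot$, so $S_t\varphi^\infty-\varphi^\infty$ is a constant. This constant is additive and continuous in $t$, hence equal to $\alpha^\infty t$. Thus $(\alpha^\infty,\varphi^\infty)$ is a stationary solution.

If $(\alpha,\varphi)$ is another one, then $S_t\varphi=\varphi+\alpha t$ by Proposition \ref{prop:ver}. So \eqref{eq:conv} forces $\varphi=\varphi^\infty$, and then $\alpha=\alpha^\infty$.

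Finally, after a time depending only on $K$ and the data, $S_tg$ and $S_tg'$ are within distance $1$ of $\varphi^\infty$ for $\lip\cdot$. Restarting at that time gives \eqref{eq:conv} with the rate $\lambda_0=\lambda_{K_0+1}$, which does not depend on $K$.
\end{proof}

\subsection{Turnpike estimates and optimality of the rate}

In the next lemma we assume (LC). By duality, $N(t)$ is the norm of $Q_t$ for $\lip\cdot$. By Lemma \ref{lem:coup}(i) it is locally bounded, and
\begin{equation}\label{eq:Qsmooth}
\lip{Q_tk}\le C\,N((t-1)^+)\,(t\wedge1)^{-1/2}\|k\|_\infty .
\end{equation}

\begin{lemma}\label{lem:rate}
Let $\lambda\in\cR$, and suppose $\|\gamma_r-\gamma^\infty\|_\infty\le C_1e^{-\lambda_0(T-r)}$ for $r<T$. Then $\lip{P^\gamma_{s,t}k}\le Ce^{-\lambda(t-s)}\lip k$ for $0\le s\le t\le T$. The constant $C$ depends on $\gamma$ and $T$ only through $C_1$.
\end{lemma}

\begin{proof}
Let $\lip k\le1$ and $y(s)=e^{\lambda(t-s)}\lip{P^\gamma_{s,t}k}$. This function is bounded on $[0,t]$. By \eqref{eq:duh} for the pair $(\gamma^\infty,\gamma)$ and by \eqref{eq:Qsmooth},
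\[
y(s)\le C+C\int_s^t((r-s)\wedge1)^{-1/2}e^{-\lambda_0(T-r)}y(r)\,\dd r .
\]
Choose $T_1$ with $Ce^{-\lambda_0T_1}(2+1/\lambda_0)\le1/2$. If $t\le T-T_1$, we get $\sup y\le2C$. The part of $[s,t]$ lying in $[T-T_1,T]$ contributes a bounded factor, by Lemma \ref{lem:coup}(i).
\end{proof}

\begin{lemma}\label{lem:two}
Let $\mu\in\cP_1$ charge every ball. Let $\Pi$ be a Markov kernel such that $x\mapsto\Pi(x,\cdot)$ is continuous into $(\cP_1,W_1)$ and $\mu\Pi\in\cP_1$. If $W_1(\nu\Pi,\mu\Pi)\le cW_1(\nu,\mu)$ for all $\nu\in\cP_1$, then $W_1(\Pi(x,\cdot),\Pi(y,\cdot))\le c|x-y|$ for all $x,y$.
\end{lemma}

\begin{proof}
Let $E$ be a ball centered at $x$ and $\mu_E=\mu(\cdot\,|E)$. Then $\nu=\mu+\mu(E)(\delta_y-\mu_E)$ belongs to $\cP_1$. Since $W_1$ is a norm of the difference of its arguments, the hypothesis gives $W_1(\delta_y\Pi,\mu_E\Pi)\le cW_1(\delta_y,\mu_E)$. Shrink $E$ to $x$.
\end{proof}

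\begin{proof}[Proof of Theorem \ref{thm:turnpike}]
(i) Apply Lemma \ref{lem:harris} to $\gamma^\infty$. For large $t$, $Q_t$ is a strict contraction of the complete space $(\cP_1,W_1)$. Its unique fixed point is invariant, because the operators $Q_s$ commute.

(ii) The function $h(x,\cdot)$ is concave, with supergradient $a(x,\cdot)$. By \ref{H2} this supergradient is continuous, so $\nabla_ph=a$. Hence \eqref{eq:diff} holds with
\begin{equation}\label{eq:gamma}
\gamma_r=\int_0^1a\big(\cdot,v\nabla\varphi^{T,g}_r+(1-v)\nabla\varphi_r^{T,g'}\big)\dd v .
\end{equation}
By \ref{H2} and Theorem \ref{thm:value}(iv), Lemma \ref{lem:rate} applies to this field. This proves \eqref{eq:conv} with rate $\lambda$.

Next let $\gamma=a(\cdot,\nabla\varphi^{T,g})$ and $\gamma'=a(\cdot,\nabla\varphi^{T,g'})$. Lemma \ref{lem:rate} applies to $\gamma'$, and by what we have just proved,
\[
\|\gamma_r-\gamma'_r\|_\infty\le C\lip{g-g'}e^{-\lambda(T-r)}.
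\]
For Lipschitz $k$, \eqref{eq:duh} gives
\[
|\E k(X_s)-\E k(X_s')|\le\Delta\lip{P^{\gamma'}_{0,s}k}+C\lip{g-g'}\int_0^se^{-\lambda(T-r)}\lip{P^{\gamma'}_{r,s}k}\,\dd r .
\]
If $\lip k\le1$, then $\lip{P^{\gamma'}_{r,s}k}\le Ce^{-\lambda(s-r)}$, and \eqref{eq:tp} follows. If instead $0\le k\le1$, Lemmas \ref{lem:coup}(i) and \ref{lem:rate} give $\lip{P^{\gamma'}_{r,s}k}\le Ce^{-\lambda(s-r)}((s-r)\wedge1)^{-1/2}$. Such Lipschitz functions determine the total variation distance, so its bound in \eqref{eq:tpu} follows.

For the controls, let $w'=w(\cdot,\nabla\varphi_s^{T,g'})$. By \ref{H2},
\[
W_1(\Law\,u_s,\Law\,u'_s)\le C\lip{\varphi^{T,g}_s-\varphi_s^{T,g'}}+W_1(\Law\,w'(X_s),\Law\,w'(X'_s)).
\]
The last term is at most $2\|w'\|_\infty\TV(\Law\,X_s,\Law\,X'_s)$, which completes \eqref{eq:tpu}. If $w'$ is Lipschitz, it is also at most $\lip{w'}W_1(\Law\,X_s,\Law\,X'_s)$.

(iii) By (F1), $\mu^\infty$ charges every ball. If \eqref{eq:tp} held with $g=g'=\varphi^\infty$ and $\xi'\sim\mu^\infty$, Lemma \ref{lem:two} would give $N(s)\le Ce^{-\lambda s}$, that is, $\lambda\in\cR$.

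It remains to find $g$. The set $\cR$ is a nonempty interval with left endpoint $0$. After decreasing $\lambda$, we may assume that $\lambda\notin\cR$ and $\lambda<2\lambda'$ for some $\lambda'\in\cR$. Choose $T_j\le j$ with
\[
e^{\lambda T_j}N(T_j)\ge\tfrac12\sup_{t\le j}e^{\lambda t}N(t).
\]
Then $e^{\lambda T_j}N(T_j)\to\infty$, and $N(t)\le2N(T_j)e^{\lambda(T_j-t)}$ for $t\le T_j$.

Let $g,g'$ lie in the open ball $\mathcal B\subset\mathrm{Lip}_0$ of center $\varphi^\infty$ and radius $\varepsilon\le1$, and let $T=T_j$. By (ii), the field \eqref{eq:gamma} satisfies $\|\gamma_r-\gamma^\infty\|_\infty\le C\varepsilon e^{-\lambda'(T-r)}$. Combining \eqref{eq:diff}, \eqref{eq:duh}, \eqref{eq:Qsmooth} and (ii), we get
\[
\lip{S_Tg-S_Tg'-Q_T(g-g')}\le C\varepsilon N(T)\lip{g-g'}\int_0^T(r\wedge1)^{-1/2}e^{-(2\lambda'-\lambda)(T-r)}\dd r .
\]
The integral is bounded in $T$. Fix $\varepsilon$ so that the right side is at most $\frac14N(T_j)\lip{g-g'}$ for all $j$.

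Suppose that $\sup_Te^{\lambda T}\lip{S_Tg-\varphi^\infty}$ is finite for every $g\in\mathcal B$. It is lower semicontinuous in $g$. By Baire's theorem, it is at most some $n$ on a closed ball in $\mathcal B$, with center $g'$ and radius $\varepsilon'>0$. For each $j$, pick $g$ in that ball with $\lip{Q_{T_j}(g-g')}\ge\varepsilon'N(T_j)/2$. Then
\[
\varepsilon'N(T_j)/4\le\lip{S_{T_j}g-S_{T_j}g'}\le2ne^{-\lambda T_j},
\]
which contradicts $e^{\lambda T_j}N(T_j)\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

Condition (LC) implies (a) and (c) by Theorem \ref{thm:value}, and (b) by Theorem \ref{thm:turnpike}(i). For the converses, let $S^f_t$ be the HJB semigroup with running cost $F+f$. Adding $f$ does not change $h$. So (F2), \eqref{eq:h} and the finite-horizon bound in Proposition \ref{prop:grad} give constants $D(T,n)$ with
\begin{equation}\label{eq:bdd}
\Big\|S^f_tg-S_t0-P_tg-\int_0^tP_sf\,\dd s\Big\|_\infty\le D(T,n)\qquad\text{for }t\le T,\ \lip f,\lip g\le n .
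\end{equation}

\paragraph{(b) implies (LC).} Taking $\nu=\mu$ shows that $\mu$ is invariant, so it charges every ball. Lemma \ref{lem:two} gives $N(s)\le Ce^{-\lambda s}$. By \eqref{eq:W}, $W_1(P_s(x,\cdot),Q_s(x,\cdot))$ is bounded in $x$ for each $s$. So (LC) holds for any large $\tau$.

\paragraph{(a) implies (LC).} We use Kalton's theorem that the Lipschitz-free space over a uniformly discrete metric space has the Schur property \cite[Proposition 4.4]{Kal}. For $\mathbb Z^d$ it gives the following. Let $\pi_n$ be finite signed measures on $\mathbb Z^d$ with mass zero and finite first moment. If $\pi_n(g)\to0$ for every Lipschitz $g$, then $\sup_{\lip g\le1}\pi_n(g)\to0$.

Suppose that (LC) fails. Then there are $x_n,y_n$ with
\[
d_n:=W_1(P_n(x_n,\cdot),P_n(y_n,\cdot))>\tfrac12|x_n-y_n|+n(D(n,1)+1).
\]
Let $\pi_n=(P_n(x_n,\cdot)-P_n(y_n,\cdot))/d_n$, so that $\sup_{\lip g\le1}\pi_n(g)=1$. For each $1$-Lipschitz $g$, \eqref{eq:bdd} and (a) give
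\[
|\pi_n(g)|\le2\lip{S_ng-S_n0}+2/n\longrightarrow0 .
\]
Push $\pi_n$ forward by rounding to the nearest point of $\mathbb Z^d$. This changes $\pi_n(g)$ by at most $\sqrt d\,\lip g/n$. Lipschitz functions on $\mathbb Z^d$ extend to $\R^d$ with the same constant. The rounded measures therefore contradict Kalton's theorem.

\paragraph{(c) implies (LC).} The argument passes from a bound on time integrals to decay, in the spirit of Datko's theorem \cite{Dat}. The difficulty is that a running cost does not depend on time, so its integral hardly detects a displacement along a trajectory. Steps 2 and 3 deal with such displacements. Below, $C_T$ denotes constants that may depend on $T$, while $C,c,K$ do not. None depends on the points.

\emph{Step 1: uniform boundedness.} For $(f,g)\in\mathrm{Lip}_0^2$, normed by the maximum, put
\[
I_{t,x,y}(f,g)=g(\Phi_ty)-g(\Phi_tx)+\int_0^t\big(f(\Phi_sy)-f(\Phi_sx)\big)\dd s .
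\]
We claim that there is $K\ge1$ such that, for every $T$,
\begin{equation}\label{eq:UB}
\|I_{t,x,y}\|\le K|x-y|+C_T\qquad\forall t\le T,\ x,y\in\R^d .
\end{equation}
After enlarging $D$, we may assume that $D\ge1$ and that \eqref{eq:bdd} holds with $k\circ\Phi_s$ in place of $P_sk$. If the claim fails, then for each $n$ there are $T_n$, $t_n\le T_n$ and $x_n,y_n$ such that $I_{t_n,x_n,y_n}/(|x_n-y_n|+D(T_n,n))$ has norm greater than $n$. By (c) and \eqref{eq:bdd}, these functionals are bounded at each fixed $(f,g)$. This contradicts the Banach--Steinhaus theorem. In particular, \eqref{eq:UB} gives
\begin{equation}\label{eq:UB2}
|\Phi_tx-\Phi_ty|\le K|x-y|+C_T,\qquad t\le T.
\end{equation}

\emph{Step 2: trajectories decay.} Taking $f=|\cdot|$, $g=0$ and $y=0$ in \eqref{eq:UB}, we find $s\le T$ with $|\Phi_sx|\le K|x|/T+C_T$. By \eqref{eq:UB2} for the points $\Phi_sx$ and $0$, it follows that $|\Phi_Tx|\le K^2|x|/T+C_T$. Take $T=2K^2$ and iterate. This gives
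\begin{equation}\label{eq:decay}
|\Phi_tz|\le C(e^{-ct}|z|+1)\qquad\forall t\ge0,\ z\in\R^d .
\end{equation}

\emph{Step 3: displacements along a trajectory decay.} Choose $t_1>0$ such that $|\Phi_tz|\le|z|/2+C$ for $t\ge t_1$. Let $\delta>0$ and $n=\lceil t_1/\delta\rceil$. Then
\[
|z|/2-C\le|\Phi_{n\delta}z-z|\le\sum_{j=0}^{n-1}|\Phi_{j\delta}\Phi_\delta z-\Phi_{j\delta}z|\le n\,e^{t_1\lip{b_0}}|\Phi_\delta z-z| .
\]
Since $n(\delta\wedge1)\le t_1+1$, we obtain $(\delta\wedge1)|z|\le C(|\Phi_\delta z-z|+1)$. Now use $|b_0(x)|\le C(1+|x|)$ and \eqref{eq:decay}. For $v\ge T$ and $0\le\delta\le T$,
\begin{equation}\label{eq:along}
|\Phi_{v+\delta}z-\Phi_vz|\le Ce^{-cT}(\delta\wedge1)|z|+C_T\le Ce^{-cT}|\Phi_\delta z-z|+C_T .
\end{equation}

\emph{Step 4: conclusion.} Let $T\ge1$ and $r=|x-y|$. Apply \eqref{eq:UB} with $g=0$ and with $f$ equal, up to a constant, to the distance from the arc $\{\Phi_sx:s\le T\}$. We find $s,t\in[0,T]$ with
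\[
|\Phi_ty-\Phi_sx|\le Kr/T+C_T .
\]
By \eqref{eq:UB2}, this has two consequences:
\[
|\Phi_{2T}y-\Phi_{2T-t+s}x|\le K^2r/T+C_T,\qquad|\Phi_tx-\Phi_sx|\le2Kr+C_T .
\]
Put $z=\Phi_{s\wedge t}x$, $\delta=|s-t|$ and $v=2T-t\ge T$. Then $|\Phi_\delta z-z|=|\Phi_tx-\Phi_sx|$. The points $\Phi_vz$ and $\Phi_{v+\delta}z$ are $\Phi_{2T}x$ and $\Phi_{2T-t+s}x$, in some order. So \eqref{eq:along} yields
\[
|\Phi_{2T}x-\Phi_{2T}y|\le\big(K^2/T+2CKe^{-cT}\big)r+C_T .
\]
For large $T$ this is \eqref{eq:flow}. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:ver}}\label{app:ver}

Let $(X,u)$ be admissible. By \ref{H1} and Gronwall's lemma, $\E\sup_s|X_s|^2<\infty$. Let $\tau_n$ be the first time at which $|X_s|+\int_t^s|u_r|^2\dd r$ reaches $n$, capped at $T-1/n$. Up to $\tau_n$, an equivalent change of measure makes $X$ uncontrolled. So It\^o's formula applies to $\varphi$, and $X$ spends zero time in null sets. By \eqref{eq:HJB},
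\[
\varphi_t(x)\le\E\Big[\int_t^{\tau_n}F(X_s,u_s)\,\dd s+\varphi_{\tau_n}(X_{\tau_n})\Big].
\]
Equality holds for the bounded feedback $w(\cdot,\nabla\varphi)$, which is admissible by (F1). Since $F\ge-C(1+|x|)$ and $\varphi$ has linear growth, we may let $n\to\infty$. This proves the first statement.

Now let $U$ be compact. Then $h$ is globally Lipschitz in $p$, uniformly in $x$. Given a bounded Borel field $Z$, let $\psi^Z$ be the solution in (F2) with $\gamma=0$ and $k=f_0+h(\cdot,Z)$. By Lemma \ref{lem:coup}(i), $\nabla\psi^Z$ is bounded, and
\[
\|\nabla\psi^Z_t-\nabla\psi_t^{Z'}\|_\infty\le C\int_t^T(s-t)^{-1/2}\|Z_s-Z'_s\|_\infty\,\dd s .
\]
So $Z\mapsto\nabla\psi^Z$ is a contraction for the norm $\sup_te^{-\kappa(T-t)}\|Z_t\|_\infty$ when $\kappa$ is large. Its fixed point gives the required solution. \qed

\subsection{On Remark \ref{rem:conj}}\label{app:con}

In \cite{Con}, $\Sigma=0$ and $U$ is a Euclidean space. Set
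\[
\bar\kappa(r)=\inf\Big\{-\frac{2\ip{b(x,u)-b(y,u)}{x-y}}{\sigma^2r^2}:|x-y|=r,\ u\in U\Big\}.
\]
Assumption 1.2 of that paper consists of the following conditions:
\begin{itemize}
\item $\liminf_{r\to\infty}\bar\kappa(r)>0$ and $\int_0^1r\bar\kappa^-(r)\dd r<\infty$;
\item $D_ub$ and $\partial_uF(\cdot,0)$ are bounded;
\item $F$ and $g$ are Lipschitz in $x$, uniformly in $u$;
\item $u\mapsto F(x,u)+b(x,u)\cdot p$ is strongly convex, uniformly in $x$ and in bounded $p$.
\end{itemize}

The function $\rho(r)=\sigma^2r\bar\kappa^-(r)/2$ is subadditive, as one sees by cutting a segment in two. It is integrable near $0$ and vanishes for large $r$, hence it is integrable. Therefore $m(r)=\frac6r\int_{r/3}^{2r/3}\rho$ is continuous, integrable, zero for large $r$, and at least $\rho(r)$. This gives \ref{H1}(i). The other parts of \ref{H1} are immediate.

Strong convexity gives $c|w(x,p)-w(x,p')|^2\le M|w(x,p)-w(x,p')|\,|p-p'|$ for bounded $p,p'$, which is \ref{H2}. Finally, drive two uncontrolled solutions by the same Brownian motion. Their distance decreases at an exponential rate $c>0$ whenever it exceeds some $R_0$. It is thus at most $\max\{e^{-ct}|x-y|,R_0\}$ at time $t$, which gives (LC).

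For the last claim of the remark, let $d=1$ and $b=-x+u$. Take a smooth $\ell$ with $\ell''\ge1$, such that $\ell(z)-z^2$ is constant outside a compact set and $\min\ell=\ell(z_0)=0$ for some $z_0\ne0$. Put $v(x)=|x|\wedge1$ and
\[
F(x,u)=v(x)\,\ell\big(u/\sqrt{v(x)}\big)\quad(x\ne0),\qquad F(0,u)=u^2 .
\]
The derivative of $F$ with respect to $v$ is $\ell(z)-z\ell'(z)/2$ at $z=u/\sqrt v$, which is bounded. So all four conditions hold. Since $\min_uF=0$, we have $\varphi^\infty=0$, and the ergodic feedback is $z_0\sqrt v$.

Suppose that the bound on the controls in \eqref{eq:tpu} held without the singular factor, for $g=g'=0$ and $\xi'\sim\mu^\infty$. Let $s\to0$ and apply Lemma \ref{lem:two} to the kernel $x\mapsto\delta_{z_0\sqrt{v(x)}}$. We would find that $\sqrt v$ is Lipschitz, which is false.

\end{document}
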